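# PBW bases for the affine Brylinski filtration in all types, at all levels and for all weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Govindarajan, Sharma and Viswanath constructed a Brylinski-compatible PBW basis for the dominant weight spaces of the basic representation of a simply-laced affine algebra. We prove a PBW theorem for every $\delta$-string of every integrable highest weight module of positive level, over every affine Kac–Moody algebra. We also determine the Poincaré polynomials at non-dominant weights, and decide exactly when a string is irreducible under the invariant fields.

## 1. Introduction

### 1.1. Previous results

Let $\mathfrak g$ be a complex affine Kac–Moody algebra, with Borel subalgebra $\mathfrak b=\mathfrak h\oplus\mathfrak n$, Chevalley generators $e_i,f_i$ and null root $\delta$. Let $\mathfrak s^+$ be the centralizer of $e=\sum e_i$ in $\mathfrak n$. Let $L=L(\lambda)$ be an integrable highest weight module of level $k>0$. Its *Brylinski filtration* is
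$$F^iL=\{v\in L: s^{i+1}v=0\text{ for all }s\in\mathfrak s^+\}.$$
Write $\deg v$ for the least $i$ with $v\in F^iL$. A basis of a subspace $Z$ is *compatible* if it contains a basis of each $Z\cap F^iL$. For a weight $\mu$ of $L$, let $\mu^+$ be its dominant Weyl conjugate, and put
$$Z_\mu=\bigoplus_{n\in\mathbb Z}L_{\mu-n\delta}.$$
The filtration respects the principal gradation, so $\operatorname{gr}Z_\mu=\bigoplus_n\operatorname{gr}L_{\mu-n\delta}$.

Slofstra [S1] proved that, for dominant $\mu$, the Poincaré polynomial of $\operatorname{gr}L_\mu$ is Lusztig's $m^\lambda_\mu(t)$.

For $\lambda=\mu=\Lambda_0$, Govindarajan, Sharma and Viswanath proved that $Z_\mu$ is an irreducible Verma module of the $\mathcal W$-algebra and that its PBW basis is compatible. They treated type $A^{(1)}$ in [GSV1] and types $A^{(1)},D^{(1)},E^{(1)}$ in [GSV2]. The latter is the strongest previous basis theorem known to me.

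The level-one Poincaré series were computed in [V] for these types and in [SV] for twisted types. In finite type, non-dominant weights were treated by Joseph, Letzter and Zelikson [JLZ].

### 1.2. Notation

Let $\mathfrak g$ have type $X_N^{(r)}$. Let $\dot{\mathfrak g}$ be the simple Lie algebra of type $X_N$, with adjoint group $G$, normalized form $(\cdot|\cdot)$, and half-sum of positive coroots $\rho^\vee$. Let $\sigma$ be its diagram automorphism of order $r$. Put
$$h=\operatorname{ht}\delta,\qquad m=rh,\qquad \theta=\sigma\exp(2\pi i\operatorname{ad}\rho^\vee/m),$$
and let $\dot{\mathfrak g}_j$ be the $e^{2\pi ij/m}$-eigenspace of $\theta$. We use the principal realization [K, Chs. 8, 14], [KKLW]:
$$\mathfrak g=\mathfrak g'\oplus\mathbb CD,\qquad \mathfrak g'=\bigoplus_{j\in\mathbb Z}\dot{\mathfrak g}_jz^{j/m}\oplus\mathbb CK,\qquad D=z\partial_z .$$
Here $e=Ez^{1/m}$ with $E$ regular semisimple. If $\mathfrak a$ is the centralizer of $E$, then $\mathfrak s^+=\bigoplus_{j>0}(\mathfrak a\cap\dot{\mathfrak g}_j)z^{j/m}$. The $Z_\mu$ are the weight spaces of $\dot{\mathfrak g}_0$ in $L$.

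Let $R=S(\mathfrak n^*)$, where $\mathfrak n^*$ is the graded dual. This is the ring of polynomial functions on the completion $\hat{\mathfrak n}$. Choose homogeneous free generators $P_1,\dots,P_N$ of $\mathbb C[\dot{\mathfrak g}]^G$, of degrees $d_p$, with $P_p\circ\sigma=e^{2\pi i\epsilon_p/r}P_p$. Put
$$J=\{(p,n):n\ge1,\ n\equiv\epsilon_p \bmod r\}.$$
For $x\in\hat{\mathfrak n}$ we can expand
$$P_p(x(z))=\sum_{n:\,(p,n)\in J}P_{p,n}(x)\,z^{n/r}.$$
Each $P_{p,n}\in R$ is $\mathfrak n$-invariant, of degree $d_p$ and weight $-n\delta$. These elements freely generate a polynomial ring $A$ (see (M) in §2). Write $A_+$ for its augmentation ideal.

Let $V=\bigoplus_dV_d$ be the universal affine vertex algebra of $\dot{\mathfrak g}$ at level $k$, and let $\mathcal W=V^G$. Then $L$ is a twisted $V$-module [Li], in which the mode $a_{(\kappa)}$ of $a\in\dot{\mathfrak g}_j$ is the action of $az^\kappa$, for $\kappa\in j/m+\mathbb Z$. For $v\in V_d$ define a polynomial $\operatorname{sym}v$ on $\dot{\mathfrak g}$ by
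$$\tfrac1{d!}\,(y_{(1)})^dv=(\operatorname{sym}v)(y)\,\mathbf 1 .$$
Since $\theta^r\in G$, the field of $\omega\in\mathcal W\cap V_d$ on $L$ has the form $Y(\omega,z)=\sum_{n\in\mathbb Z}\omega_nz^{-n/r-d}$.

### 1.3. New results

In Theorems A and B, the algebra $\mathfrak g$, the module $L$ and its weight $\mu$ are arbitrary.

**Theorem A.** *There exist $\omega^p\in\mathcal W\cap V_{d_p}$ with $\operatorname{sym}\omega^p=P_p$. For any such choice the following hold.*

**(a)** *For $(p,n)\in J$, the mode $\omega^p_{-n}$ has weight $-n\delta$ and raises the degree of every nonzero weight vector by exactly $d_p$. The induced operators on $\operatorname{gr}Z_\mu$ commute. Letting $P_{p,n}$ act by $\omega^p_{-n}$ makes $\operatorname{gr}Z_\mu$ a free $A$-module.*

**(b)** *Fix a total order on $J$. Let $\mathcal B\subset Z_\mu$ be a set of weight vectors whose classes form a basis of $\operatorname{gr}Z_\mu/A_+\operatorname{gr}Z_\mu$. Then the vectors*
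$$\omega^{p_1}_{-n_1}\cdots\omega^{p_j}_{-n_j}\,b,\qquad j\ge0,\quad (p_1,n_1)\ge\dots\ge(p_j,n_j)\text{ in }J,\quad b\in\mathcal B,\tag{1}$$
*form a compatible basis of $Z_\mu$. The vector (1) has degree $\deg b+\sum_i d_{p_i}$.*

**(c)** *The $A$-module $\operatorname{gr}Z_\mu$ is isomorphic to $\operatorname{gr}Z_{\mu^+}$ with degrees raised by $\operatorname{ht}(\mu^+-\mu)$. The Poincaré polynomial of $\operatorname{gr}L_\mu$ is $t^{\operatorname{ht}(\mu^+-\mu)}m^\lambda_{\mu^+}(t)$.*

**(d)** *For dominant $\mu$ there is a bigraded isomorphism*
$$\operatorname{gr}Z_\mu/A_+\operatorname{gr}Z_\mu\cong\bigoplus_n\{f\in(R/A_+R)_{\mu-\lambda-n\delta}:\ e_i^{\lambda(\alpha_i^\vee)+1}f=0\text{ for all }i\}.$$

The centralizer $G^\theta$ acts on $\mathfrak g'$ preserving the principal gradation, so it permutes the lines $\mathbb Ce_i$. Let $\Gamma$ be the resulting group of automorphisms of the affine Dynkin diagram. For $r=1$ it is the usual group $P^\vee/Q^\vee$ (see §6).

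**Theorem B.** *$Z_\mu$ is irreducible under the modes of $\mathcal W$ if and only if no nontrivial element of $\Gamma$ fixes both $(\lambda(\alpha_i^\vee))_i$ and $(\mu(\alpha_i^\vee))_i$.*

**Corollary C.** *Let $k=1$, and let $\mathfrak g$ be of type $A^{(1)},D^{(1)},E^{(1)}$ or of any twisted type. Every string is $Z_{w\lambda}$ for some Weyl group element $w$, and is irreducible under $\mathcal W$. In (1) one can take $\mathcal B=\{v_{w\lambda}\}$, where $v_{w\lambda}$ is an extremal vector. Its degree is $\operatorname{ht}(\lambda-w\lambda)$.*

The case $r=1$, $w=1$, $\lambda=\Lambda_0$ is the theorem of [GSV1, GSV2]; see §5.

**Corollary D.** *In every affine type, at every positive level and for dominant $\mu$, the series*
$$\prod_{(p,n)\in J}(1-t^{d_p}q^n)\cdot\sum_{n\in\mathbb Z}m^\lambda_{\mu-n\delta}(t)\,q^n$$
*has nonnegative coefficients.*

Section 7 gives an explicit infinite $\mathcal B$ for the dominant strings of $B_l^{(1)}$ at level one. In general, Corollary D counts $\mathcal B$ and (d) describes the space of generators, but I do not give a closed formula for the elements of $\mathcal B$.

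## 2. Freeness

For a $\mathfrak b$-module, or complex of $\mathfrak b$-modules, $C$, let $H^q(C)$ be the cohomology of the total Chevalley–Eilenberg complex $\Lambda^\bullet\mathfrak n^*\otimes C$. All our complexes are finite-dimensional in each weight, so the spectral sequences below converge. We use two published theorems.

**(V)** [S1, Theorem 2.3] *If $\nu$ is dominant, then $H^q(L\otimes R)_\nu=0$ for $q>0$.*

In [S1], $\nu$ is a weight of $L$. A dominant $\nu$ that is not a weight of $L$ is not $\le\lambda$ [K, Prop. 12.5], and then the complex is zero in weight $\nu$.

**(M)** ([FT] for $r=1$; [S2, Theorem 2.6] in general.) *The algebra $\bigoplus_nH^\bullet(R)_{-n\delta}$ is free supercommutative on the $P_{p,n}$, $(p,n)\in J$, and certain classes of cohomological degree one. In particular, it is a free $A$-module.*

These papers use the standard realization. It is conjugate to ours by $z^{\rho^\vee/m}$, which does not change $P_p(x(z))$.

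Let $\mathcal K=R\otimes\Lambda(\eta_{p,n})$ be the Koszul complex with $d\eta_{p,n}=P_{p,n}$. The generator $\eta_{p,n}$ has cohomological degree $-1$ and weight $-n\delta$.

**Proposition 1.** *$\mathcal K$ is a resolution of $R/A_+R$.*

For $r=1$ this can also be deduced from the flatness theorem [BKV, Theorem 3.4.7]. The following proof covers all types.

*Proof.* We first show that
$$H^q(\mathcal K)_\nu=0\quad\text{for all }q<0\text{ and all }\nu.\tag{2}$$
This is trivial unless $\nu\in-Q_+$, and we induct on $\operatorname{ht}(-\nu)$.

If $\nu$ is dominant, then $\nu\in\mathbb Z\delta$ because it has level zero. In these weights, the spectral sequence $\operatorname{Tor}^A_{a}(H^b(R),\mathbb C)\Rightarrow H^{b-a}(\mathcal K)$ and (M) give (2).

Otherwise $\nu(\alpha_i^\vee)=-c<0$ for some $i$. Write $\mathfrak n=\mathbb Ce_i\oplus\mathfrak n_i$, where $\mathfrak n_i$ is the sum of the other positive root spaces. Let $x_i\in R$ be the coordinate along $e_i$. It is $\mathfrak n$-invariant of weight $-\alpha_i$. With $\mathcal K_i=\mathcal K/x_i\mathcal K$ we get, for every $\beta$, an exact sequence
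$$H^q(\mathcal K)_{\beta+\alpha_i}\to H^q(\mathcal K)_\beta\to H^q(\mathcal K_i)_\beta\to H^{q+1}(\mathcal K)_{\beta+\alpha_i}.\tag{3}$$

The algebra $\mathfrak{sl}_2=\langle e_i,f_i\rangle$ acts locally finitely on $R/x_iR=S(\mathfrak n_i^*)$ and kills the images of the $P_{p,n}$. Hence the total cohomology $X^q$ of $\Lambda^\bullet\mathfrak n_i^*\otimes\mathcal K_i$ is a locally finite $\mathfrak{sl}_2$-module. The Hochschild–Serre sequence is
$$0\to(X^{q-1}/e_iX^{q-1})_{\beta+\alpha_i}\to H^q(\mathcal K_i)_\beta\to(\ker e_i|_{X^q})_\beta\to0 .$$
Take $\beta=\nu$. The right term vanishes, and so does the left term if $c=1$. If $c\ge2$, the left term is isomorphic to $(\ker e_i|_{X^{q-1}})_{\nu'}$, where $\nu'=\nu+(c-1)\alpha_i$. It is therefore a quotient of $H^{q-1}(\mathcal K_i)_{\nu'}$.

Let $q<0$ and $c\ge 2$. By (3), the group $H^{q-1}(\mathcal K_i)_{\nu'}$ lies between $H^{q-1}(\mathcal K)_{\nu'}$ and $H^q(\mathcal K)_{\nu'+\alpha_i}$. Both vanish by induction. Thus $H^q(\mathcal K_i)_\nu=0$ for $q<0$ and every $c\ge1$. Also $H^q(\mathcal K)_{\nu+\alpha_i}=0$ by induction, so (3) proves (2).

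Now let $T_a=\operatorname{Tor}^A_a(R,\mathbb C)$ be the Koszul homology. Suppose $\bigoplus_{a>0}T_a\ne0$, and choose a maximal weight $\nu$ of it. For $a>0$ we then have $H^0(T_a)_\nu=(T_a)_\nu$, and $H^b(T_a)_\nu=0$ for $b>0$. In the spectral sequence $H^b(T_a)\Rightarrow H^{b-a}(\mathcal K)$ the differentials increase both $a$ and $b$. So $(T_a)_\nu$ survives, contradicting (2). ∎

Put $M_\nu=H^0(L\otimes R)_\nu$. This is the space of $\mathfrak n$-equivariant polynomial maps $\hat{\mathfrak n}\to L$ of weight $\nu$, graded by polynomial degree.

**Proposition 2.** *For dominant $\mu$, the $A$-module $M=\bigoplus_nM_{\mu-n\delta}$ is free, and $M/A_+M$ is isomorphic to the right side of Theorem A(d).*

*Proof.* We work in the weights $\mu+\mathbb Z\delta$, which are all dominant. By (V) and Proposition 1 respectively,
$$\operatorname{Tor}^A_a(M,\mathbb C)\cong H^{-a}(L\otimes\mathcal K)\cong H^{-a}(L\otimes R/A_+R).$$
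The last group vanishes for $a>0$. The $n$-grading of $M$ is bounded below, so $M$ is free by the graded Nakayama lemma.

For $a=0$ we obtain $\operatorname{Hom}_{\mathfrak n}(L^\vee,R/A_+R)$ in these weights, where $L^\vee$ is the graded dual of $L$. As an $\mathfrak n$-module, $L^\vee$ has one generator, of weight $-\lambda$, with defining relations $e_i^{\lambda(\alpha_i^\vee)+1}=0$ [K, Cor. 10.4]. Evaluation on this generator gives the stated description. ∎

## 3. The associated graded of an arbitrary weight space

Lemmas 3 and 4 follow [S1, §3], except that we let the base point $\xi$ vary. Lemma 5 is in the spirit of the Weyl group symmetries in [JLZ, GR].

Let $\mathcal N=\exp\hat{\mathfrak n}$. For $\xi\in\mathfrak h$, let $\mathcal N$ act on $\hat{\mathfrak n}$ by $x\mapsto\operatorname{Ad}(u)(\xi+x)-\xi$. Together with the usual action of $\mathfrak h$, this gives a new $\mathfrak b$-module structure $R^\xi$ on $R$. It preserves the filtration by degree, and the associated graded module is $R$. The *leading form* of a polynomial is its top nonzero homogeneous component.

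**Lemma 3.** *Let $\nu$ be dominant and let $\xi\in\mathfrak h$ be arbitrary. Every nonzero homogeneous element of $M_\nu$ is the leading form of a polynomial map $\varphi:\hat{\mathfrak n}\to L$ such that $v=\varphi(0)$ lies in $L_\nu$ and*
$$\varphi(\operatorname{Ad}(u)\xi-\xi)=uv\qquad(u\in\mathcal N).\tag{4}$$

*Proof.* By (V) and induction on $d$, we have $H^1(L\otimes R^\xi_{\le d-1})_\nu=0$. Hence $H^0(L\otimes R^\xi_{\le d})_\nu$ surjects onto the degree $d$ part of $M_\nu$. Its elements are $\mathcal N$-equivariant maps of weight $\nu$, so they satisfy (4). ∎

**Lemma 4.** *For any $\nu$, an element of $M_\nu$ that vanishes on $\mathfrak s^+$ is zero.*

*Proof.* The element factors through a finite-dimensional quotient of $\hat{\mathfrak n}$, and its zero set is stable under the Borel group. Since $\dot{\mathfrak g}=\mathfrak a\oplus[\dot{\mathfrak g},E]$, we have $\mathfrak n=\mathfrak s^++[\mathfrak b,e]$. So the action map on $\mathfrak s^+$ has surjective differential at $(1,e)$, and the translates of $\mathfrak s^+$ are dense in that quotient. ∎

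Call $\xi$ *regular* if no root, real or imaginary, vanishes on it. Then $u\mapsto\operatorname{Ad}(u)\xi-\xi$ is an isomorphism of pro-varieties $\mathcal N\to\hat{\mathfrak n}$, as one sees by solving degree by degree. So for any weight $\nu$ and any $v\in L_\nu$, formula (4) defines an element $\varphi_v^\xi\in H^0(L\otimes R^\xi)_\nu$.

Let $M^\xi_\nu\subset M_\nu$ be the span of the leading forms of the $\varphi_v^\xi$. For $\beta=\sum c_i\alpha_i$ write $x^\beta=\prod x_i^{c_i}$.

**Lemma 5.** *For every regular $\xi$ and every weight $\nu$ of $L$, we have $M_\nu^\xi=x^{\nu^+-\nu}M_{\nu^+}$.*

*Proof.* For dominant $\nu$ this is Lemma 3. The Weyl group preserves regularity, so it suffices to prove
$$M^{s_i\xi}_{s_i\nu}=x_i^{\,c}\,M^\xi_\nu,\qquad c=\nu(\alpha_i^\vee).$$

Put $a=\alpha_i(\xi)$ and $n(b)=e^{be_i}e^{-f_i/b}e^{be_i}$ for $b\neq0$. The element $n(b)$ acts on $\mathfrak h$ as $s_i$, and $n(b)v=b^{-c}n(1)v$ for $v\in L_\nu$. Let $g=e^{f_i/b}$. It normalizes $\exp\hat{\mathfrak n}_i$, and for $u\in\exp\hat{\mathfrak n}_i$ we have
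$$g\,u\,e^{-be_i}=(gug^{-1})\,e^{be_i}\,n(-b).\tag{5}$$

Write $\operatorname{Ad}(ue^{-be_i})\xi=\xi+abe_i+y$. Every $y\in\hat{\mathfrak n}_i$ arises from some $u$. Applying (5) to $\xi$, first with $u=1$ and then in general, gives
$$\operatorname{Ad}\big((gug^{-1})e^{be_i}\big)s_i\xi=s_i\xi+abe_i+\operatorname{Ad}(g)y.$$
Now apply (5) to $v\in L_\nu$, put $x=ab$, and replace $y$ by $\operatorname{Ad}(g^{-1})y$. We obtain
$$\varphi^{s_i\xi}_{n(1)v}(xe_i+y)=(-x/a)^c\,g\,\varphi_v^\xi\big(xe_i+\operatorname{Ad}(g^{-1})y\big),\qquad g=e^{af_i/x}.$$

For fixed $v$ this identity involves only finite-dimensional $\mathfrak{sl}_2$-modules. Replace $(x,y)$ by $(\tau x,\tau y)$ and let $\tau\to\infty$, so that $g\to1$. It follows that the leading form of $\varphi^{s_i\xi}_{n(1)v}$ is $(-x_i/a)^c$ times that of $\varphi_v^\xi$. Since $n(1):L_\nu\to L_{s_i\nu}$ is bijective, the lemma follows. ∎

For $s\in\mathfrak s^+$ write $Ds=[D,s]=zs'(z)$. This is an invertible operator on $\mathfrak s^+$.

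**Proposition 6.** *For $v\in F^dL\cap L_\nu$ there is a unique $[v]_d\in M_\nu$ with*
$$[v]_d(Ds)=s^dv/d!\qquad(s\in\mathfrak s^+).$$
*The maps $v\mapsto[v]_d$ give a graded isomorphism $\operatorname{gr}L_\nu\cong x^{\nu^+-\nu}M_{\nu^+}$.*

*Proof.* Uniqueness is Lemma 4. Take $\xi=-D$, which is regular. Since $\mathfrak s^+$ is abelian, $\operatorname{Ad}(e^s)\xi-\xi=Ds$. Hence $\varphi_v^\xi(Ds)=e^sv$.

By Lemma 4, the leading form of $\varphi^\xi_v$ does not vanish on $\mathfrak s^+$ when $v\ne0$. So the polynomial degree of $\varphi_v^\xi$ equals $\deg v$, and $[v]_d$ is its component of degree $d$. Thus $\operatorname{gr}L_\nu\cong M_\nu^\xi$, and Lemma 5 applies. ∎

## 4. The fields

**Lemma 7.** *Every homogeneous $P\in\mathbb C[\dot{\mathfrak g}]^G$ of degree $d>0$ equals $\operatorname{sym}\omega$ for some $\omega\in\mathcal W\cap V_d$.*

The idea of lifting invariants by a positive-level vanishing theorem goes back to [FGT].

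*Proof.* Apply Lemma 3 to the untwisted affinization of $\dot{\mathfrak g}$ in its standard realization, with the module $L(k\Lambda_0)$ and the non-regular element $\xi=-z\partial_z$.

The map $x\mapsto\big([z^d]P(x(z))\big)\mathbf 1$ lies in $M_{k\Lambda_0-d\delta}$. Let $\varphi$ lift it, and put $v=\varphi(0)$. For $y\in\dot{\mathfrak g}$ we have $\operatorname{Ad}(e^{yz})\xi-\xi=yz$, so $e^{y_{(1)}}v=\varphi(yz)$. Comparing terms of degree $d$ in $y$ gives $(y_{(1)})^dv/d!=P(y)\mathbf 1$.

Any preimage $\tilde v\in V_d$ of $v$ therefore has $\operatorname{sym}\tilde v=P$. The map $\operatorname{sym}$ is $G$-equivariant, so we may take for $\omega$ the invariant component of $\tilde v$. ∎

Return to $\mathfrak g$ and $L$. The Sugawara vector lies in $\mathcal W$. Its zero mode $\mathsf L_0$ differs from $-D$ by a scalar, since $\mathsf L_0+D$ commutes with $\mathfrak g'$. The modes of $\omega\in\mathcal W$ commute with $\dot{\mathfrak g}_0$, and $\delta(D)=1/r$. Hence $\omega_{-n}$ has weight $-n\delta$.

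**Lemma 8.** *Let $(p,n)\in J$ and $v\in F^iL\cap L_\nu$. Then $\omega^p_{-n}v\in F^{i+d_p}L$, and*
$$[\omega^p_{-n}v]_{i+d_p}=P_{p,n}\,[v]_i .$$

*Proof.* Put $d=d_p$. For $s\in\mathfrak s^+$ and $u\in V$, the commutator formula for twisted modules reads
$$[s,Y(u,z)]=\sum_{j\ge0}\frac1{j!}\,Y\big((\partial_z^js(z))_{(j)}u,\,z\big).\tag{6}$$
The subspace of $V$ killed by all $a_{(0)}$, $a\in\mathfrak a$, contains $\omega^p$ and is stable under all $a_{(j)}$. On this subspace the term $j=0$ of (6) vanishes, and the $j$-th term lowers conformal weight by $j$. Iterating (6) gives
$$(\operatorname{ad}s)^{d+1}Y(\omega^p,z)=0,\qquad \tfrac1{d!}(\operatorname{ad}s)^dY(\omega^p,z)=P_p(s'(z))\operatorname{id}.$$
Multiplying by $z^d$ and taking coefficients, we get $\frac1{d!}(\operatorname{ad}s)^d\omega^p_{-n}=P_{p,n}(Ds)\operatorname{id}$. The Leibniz rule now gives $s^{i+d+1}\omega^p_{-n}v=0$ and
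$$\frac{s^{i+d}}{(i+d)!}\,\omega^p_{-n}v=P_{p,n}(Ds)\,\frac{s^iv}{i!}.$$
The uniqueness in Proposition 6 finishes the proof. ∎

## 5. Proofs of Theorem A and the corollaries

*Proof of Theorem A.* The $\omega^p$ exist by Lemma 7. Since the Weyl group fixes $\delta$, Proposition 6 gives
$$\operatorname{gr}Z_\mu\cong x^{\mu^+-\mu}\bigoplus_nM_{\mu^+-n\delta}.$$
If $\mu-n\delta$ is not a weight, the corresponding summands on both sides are zero.

By Lemma 8, $\omega^p_{-n}$ acts on the right side as multiplication by $P_{p,n}$. This is injective because $R$ is a domain. Proposition 2 now gives (a) and (d). The displayed isomorphism and [S1, Theorem 2.2] give (c).

By freeness, the classes of $\mathcal B$ form an $A$-basis of $\operatorname{gr}Z_\mu$. So the classes of the vectors (1) form a $\mathbb C$-basis of $\operatorname{gr}Z_\mu$, in the stated degrees. This is (b). ∎

*Proof of Corollary D.* The series is the Hilbert series of $\operatorname{gr}Z_\mu/A_+\operatorname{gr}Z_\mu$. ∎

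*Proof of Corollary C.* In these types the weights of $L$ are the $w\lambda-n\delta$ with $n\ge0$, and
$$\sum_n\dim L_{w\lambda-n\delta}\,q^n=\prod_{n\ge1}(1-q^n)^{-\operatorname{mult}n\delta}$$
by [K, Lemma 12.6, Prop. 12.13]. Moreover $\operatorname{mult}n\delta=\#\{p:(p,n)\in J\}$ [S2, §2.2]. So the free module $\operatorname{gr}Z_{w\lambda}$ has rank one and is generated by the class of $v_{w\lambda}$. Its degree is given by Theorem A(c).

For $r=1$, the group $\Gamma$ acts simply transitively on the nodes of level one. In the twisted types, only $A^{(2)}_{2l-1}$ and $D^{(2)}_{l+1}$ have a nontrivial diagram automorphism, and it exchanges the two nodes of level one. Theorem B therefore gives irreducibility. ∎

**Comparison with [GSV1, GSV2].** In their setting, $\mathcal W$ acts through its image in the lattice vertex algebra, which is their $\mathcal W$-algebra. The map $\operatorname{sym}$ factors through this image.

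The operator $y_{(1)}$ commutes with $y_{(0)}$ and acts as a derivation on products of vectors killed by $y_{(0)}$. So for homogeneous $a,b\in\mathcal W$,
$$\operatorname{sym}(a_{(-1)}b)=\operatorname{sym}a\cdot\operatorname{sym}b,\qquad \operatorname{sym}(a_{(-n)}b)=0\quad(n\ge2).$$
By Lemma 7, the images under $\operatorname{sym}$ of the Feigin–Frenkel generators therefore generate $\mathbb C[\dot{\mathfrak g}]^G$. Thus those generators are a valid choice of the $\omega^p$, and (1) is then the basis of [GSV1, GSV2]. The canonical map from the Verma module takes its PBW basis to (1), so it is an isomorphism.

## 6. Proof of Theorem B

The analogue for finite groups is part of orbifold theory [DRX]. The main step here, Step 2, reduces the connected group $G$ to the finite group $\Gamma$.

Let $T$ be the maximal torus of $G$ centralizing $\dot{\mathfrak g}_0$. The kernel of $G^\theta\to\Gamma$ centralizes $\dot{\mathfrak g}_0$, so it equals $T_0=T^\sigma$. This group is connected, because $\sigma$ permutes a basis of the character lattice of $T$. Choose representatives $\dot\gamma\in G^\theta$ for $\gamma\in\Gamma$, with $\dot1=1$.

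For $r=1$, the group $G^\theta/T$ is the stabilizer of $\rho^\vee/h$ in the extended affine Weyl group. All affine simple roots take the value $1/h$ at this point, so the group is the alcove stabilizer $P^\vee/Q^\vee$.

**Step 1: matrix coefficients.** For $w\in L$ and $w'\in L^\vee$ define $\chi_{w',w}\in V^*$ by the finite sum
$$\chi_{w',w}(v)=\langle w',Y(v,1)w\rangle=\sum_\kappa\langle w',v_{(\kappa)}w\rangle .$$
Let $a\in\dot{\mathfrak g}_j$. Choose $\kappa\in j/m+\mathbb Z$ so large that $a_{(\kappa+i)}w=0$ for all $i\ge0$. The twisted Borcherds identity gives, for all $n\in\mathbb Z$,
$$\sum_{i\ge0}\binom\kappa i\chi_{w',w}(a_{(n+i)}v)=\sum_{i\ge0}(-1)^i\binom ni\chi_{w'\circ a_{(\kappa+n-i)},\,w}(v).\tag{7}$$
Since $w'\circ a_{(\kappa+n)}=0$ for $n\ll0$, this has two consequences.

(i) The series $\sum_n\chi_{w',w}(a_{(n)}v)u^{-n-1}\in\mathbb C((u))$ lies in $(1+u)^{-j/m}\mathbb C(u)$. Indeed, by (7) its product with $(1+u)^\kappa$ is a Laurent polynomial.

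(ii) If $\chi_{w',w}=0$, then $w'$ annihilates $U(\mathfrak g')w$. Indeed, (7) and upward induction on $n$ give $\chi_{w'\circ a_{(\kappa+n)},w}=0$ for all $n$. Iterate this and evaluate at $v=\mathbf 1$.

The same statements hold for finite direct sums of modules such as $L$.

**Step 2: from $G$ to $\Gamma$.** Let $w\in Z_\mu$, and let $w'$ vanish on all other strings. Then $\chi=\chi_{w',w}$ is $T_0$-invariant. We claim that
$$\chi|_{\mathcal W}=0\quad\Longrightarrow\quad\sum_{\gamma\in\Gamma}\chi\circ\dot\gamma=0.\tag{8}$$

Let $\int$ be the invariant integral on $\mathbb C[G]$, and put
$$I=\Big\{f\in\mathbb C[G]:\int f(g)\,\chi(gv)\,dg=0\text{ for all }v\in V\Big\}.$$
The hypothesis says that $1\in I$.

Let $f\in I$ and $a\in\dot{\mathfrak g}$, and let $\pi_j$ be the projection onto $\dot{\mathfrak g}_j$. Applying the definition of $I$ to the vectors $a_{(n)}v$ gives
$$\sum_{j\bmod m}\ \sum_nu^{-n-1}\int f(g)\,\chi\big((\pi_jga)_{(n)}\,gv\big)\,dg=0 .$$
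The vectors $ga$ and $gv$ stay in finite-dimensional spaces. So by (i), the $j$-th summand lies in $(1+u)^{-j/m}\mathbb C(u)$. These $m$ subspaces are independent, because $X^m-(1+u)$ is irreducible over $\mathbb C(u)$. Hence each integral vanishes separately, for all $j$, $n$ and $v$.

Replace $v$ by $b_{(-n)}v$, where $b\in\dot{\mathfrak g}$. For all large $n$,
$$(\pi_jga)_{(n)}(gb)_{(-n)}gv=[\pi_jga,gb]_{(0)}\,gv+nk\,(\pi_jga|gb)\,gv .$$
The coefficient of $n$ shows that $f(g)(\pi_jga|gb)$ lies in $I$. Thus $I$ is stable under multiplication by the matrix entries of $g^{-1}\theta g$.

As $\theta$ is semisimple and normalizes $G$, its $G$-conjugacy class is closed in $GL(\dot{\mathfrak g})$ [B, Theorem 9.2]. The determinant is constant on this class, so it is closed in $\operatorname{End}\dot{\mathfrak g}$. The matrix entries therefore generate the algebra $\mathbb C[G^\theta\backslash G]$ of left $G^\theta$-invariant functions. Hence $\mathbb C[G^\theta\backslash G]\subset I$.

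For $v\in V$, the function $g\mapsto\sum_\gamma\chi(\dot\gamma gv)$ lies in $\mathbb C[G^\theta\backslash G]$. By the inclusion just proved and the invariance of $\int$, it is orthogonal to that algebra under the pairing $\int f_1f_2$. This pairing is nondegenerate on $\mathbb C[G]$, and remains so on the invariants of the reductive group $G^\theta$. So the function is zero. Taking $g=1$ proves (8).

**Step 3: sufficiency.** Assume that the stabilizer in Theorem B is trivial, and that $0\ne Z'\subsetneq Z_\mu$ is stable under $\mathcal W$. Then $Z'$ is graded by $\mathsf L_0$. Choose $0\ne w\in Z'$, and choose $0\ne w'\in L^\vee$ vanishing on $Z'$ and on all other strings. Then $\chi_{w',w}$ vanishes on $\mathcal W$.

Let $L^\gamma$ be $L$ with the fields $Y(\dot\gamma v,z)$, and let $\tilde L=\bigoplus_\gamma L^\gamma$. Put $\tilde w=(w)_\gamma$ and $\tilde w'=(w')_\gamma$. By (8), $\chi_{\tilde w',\tilde w}=0$. By (ii), $\tilde w'$ annihilates $S=U(\mathfrak g')\tilde w$.

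The submodule $S$ is stable under the projections to isotypic components and to $\dot{\mathfrak g}_0$-weight spaces. In $L^\gamma$, the labels of the highest weight and of the weight of $w$ are those of $\lambda$ and $\mu$ permuted by $\gamma$. By assumption, these pairs of label vectors are distinct for distinct $\gamma$. Hence $S$ contains $w\in L^1$, and therefore all of $L^1$. This forces $w'=0$, a contradiction.

**Step 4: necessity.** Suppose that $\gamma\ne1$ fixes both label vectors. Then $L^\gamma\cong L$, so some $\Theta\in GL(L)$ satisfies $\Theta Y(v,z)\Theta^{-1}=Y(\dot\gamma v,z)$. It preserves $Z_\mu$ and commutes with $\mathcal W$, in particular with $\mathsf L_0$.

If $Z_\mu$ were irreducible, $\Theta$ would act on it as a scalar. Choose $a\in\dot{\mathfrak g}_0$ with $a'=\dot\gamma a-a\ne0$. Then $a'_{(-1)}$ would vanish on $Z_\mu$. This contradicts the relation $[b_{(1)},a'_{(-1)}]=k(b|a')$ for $b\in\dot{\mathfrak g}_0$. ∎

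## 7. Explicit generators for $B_l^{(1)}$ at level one

Let $\dot{\mathfrak g}=\mathfrak{so}(U)$ with $\dim U=2l+1\ge5$, and let $k=1$. The free fermion superalgebra on $U$ has as its even part the simple quotient of $V$. It contains the $G$-invariant vector $\Psi$ spanning $\Lambda^{2l+1}U$, of conformal weight $l+\frac12$.

Let $X$ be the Neveu–Schwarz Fock space $L(\Lambda_0)\oplus L(\Lambda_1)$ or the Ramond Fock space $L(\Lambda_l)$. Put $\varepsilon=\frac12$ or $\varepsilon=0$ respectively. In the principal realization $X$ is a twisted module for the superalgebra, taken without parity grading in the Ramond case. A fermion of weight $\beta$ has modes indexed by $\beta(\rho^\vee)/h+\varepsilon+\mathbb Z$. Write
$$Y(\Psi,z)=\sum_{n\in\varepsilon+\mathbb Z}\Psi_nz^{-n-l-1/2}.$$

Let $v$ be the highest weight vector of a summand of $X$, and let $Z\subset X$ be the $\dot{\mathfrak g}_0$-weight space containing $v$. Every dominant string of level one is the intersection of such a $Z$ with a summand of $X$.

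**Theorem E.** *The vectors (1) form a compatible basis of $Z$ when*
$$\mathcal B=\{\Psi_{-n_1}\cdots\Psi_{-n_j}v:\ j\ge0,\ n_1>\dots>n_j>0,\ n_i\in\varepsilon+\mathbb Z\}.$$
*The displayed element of $\mathcal B$ has degree $jl$.*

*Proof.* Let $\psi$ span $\ker(E|_U)$, the zero weight space of $\mathfrak a$. It is non-isotropic. It is a combination of the highest and lowest weight vectors of $U$, on which $\rho^\vee/h$ acts by $\pm\frac12$. So its Clifford modes $\psi_n$ are indexed by $\varepsilon+\frac12+\mathbb Z$.

For $y\in\mathfrak a$ we have $(y_{(1)})^l\Psi/l!=\pi(y)\psi$, where $\pi$ is a nonzero multiple of the product of the $l$ standard coordinates on $\mathfrak a$. Odd vectors have conformal weight at least $\frac12$. So the argument of Lemma 8 gives $(\operatorname{ad}s)^{l+1}\Psi_{-n}=0$ and
$$\tfrac1{l!}(\operatorname{ad}s)^l\Psi_{-n}=\sum_{i\ge0}c_i(s)\,\psi_{\frac12-n+i},\qquad\text{where}\quad\pi(zs'(z))=\sum_{i\ge0}c_i(s)z^{i+1/2}.$$
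Here $c_0\ne0$, because $E$ is regular and $h=2l$. By the Leibniz rule, $b=\Psi_{-n_1}\cdots\Psi_{-n_j}v$ lies in $F^{jl}X$, and
$$\frac{s^{jl}b}{(jl)!}=c_0(s)^j\,\psi_{\frac12-n_1}\cdots\psi_{\frac12-n_j}v+(\text{terms of smaller }\mathsf L_0\text{-eigenvalue}).\tag{9}$$

The vector $v$ has minimal $\mathsf L_0$-eigenvalue in $X$. In the Neveu–Schwarz case this holds because the invertible operator $\psi_0$ exchanges the two summands, which also shows that $v$ and $\psi_0v$ are independent. Thus $\psi_nv=0$ for $n>0$. The Clifford relations then show that the vectors $\psi_{\frac12-n_1}\cdots\psi_{\frac12-n_j}v$ are linearly independent.

By triangularity, the polynomial maps (9) are linearly independent over $\mathbb C[\mathfrak s^+]$. The ring $A$ embeds in $\mathbb C[\mathfrak s^+]$ by Lemma 4. So by Lemma 8, the classes of the vectors (1) are linearly independent in $\operatorname{gr}Z$.

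Their generating function by $\mathsf L_0$-degree relative to $v$ is
$$\prod_{0<n\in\varepsilon+\mathbb Z}(1+q^n)\prod_{n\ge1}(1-q^n)^{-l}.$$
This is the character of $Z$, by the Jacobi triple product identity applied to the $l$ pairs of charged fermions. Hence the classes form a basis. ∎

For example, in type $B_l^{(1)}$,
$$\sum_{n\ge0}m^{\Lambda_l}_{\Lambda_l-n\delta}(t)\,q^n=\prod_{n\ge1}\frac{1+t^lq^n}{(1-t^2q^n)(1-t^4q^n)\cdots(1-t^{2l}q^n)}.$$
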